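\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dirac}{\slashed{\partial}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the tau function formula for fractional correlations\\
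of the sine-Gordon model at the free fermion point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Mason, and Webb showed that the fractional correlation functions of the massless
sine-Gordon model at the free fermion point are tau functions of massive twisted Dirac operators.
We give a short proof of their theorem, including the existence of the smeared vertex operators
in its statement.

The proof takes place in infinite volume and at fixed coupling constant. From the gradient
cumulants computed earlier by Bauerschmidt and Webb, we derive a formula for the characteristic
functional of the field in terms of a Dirac operator with a variable mass. An $L^p$ estimate for
its Green's function then allows the test function to be replaced by point charges.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

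\subsection{Introduction}

At the free fermion point $\beta=4\pi$, the massless sine-Gordon model with coupling constant $z$
is the random distribution $\varphi$ on $\R^2\cong\C$ with formal density
\[
  \exp\Big[-\frac12\int|\nabla\varphi|^2\,dx+2z\int\wick{\cos(\sqrt{4\pi}\varphi)}\,dx\Big].
\]
Coleman \cite{Coleman} predicted that it is equivalent to free Dirac fermions with mass
proportional to $z$. Bauerschmidt and Webb \cite{BW} constructed the measure in infinite volume and
proved this equivalence for the fields $\nabla\varphi$ and $\wick{e^{\pm i\sqrt{4\pi}\varphi}}$.

For noninteger $\alpha$, the vertex operator $\wick{e^{i\sqrt{4\pi}\alpha\varphi}}$ is not a
fermion bilinear. Its correlation functions were expected to be determinants of Dirac operators
with branch points, that is, the tau functions of Sato--Miwa--Jimbo \cite{SMJ} and Palmer
\cite{Palmer}. This expectation underlies the differential equations of Bernard--LeClair \cite{BL}
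and the one-point formula of Lukyanov--Zamolodchikov \cite{LZ}. It was proved by Bauerschmidt,
Mason, and Webb \cite[Theorem~1.1]{BMW}.

We give a shorter proof of that theorem. It starts from the observation that a correlation function
of \emph{mollified} vertex operators is a value of the characteristic functional of $\varphi$, and
can therefore be computed from the known cumulants of $\nabla\varphi$. Removing the mollifier is
then a deterministic problem about one linear integral equation.

\subsection{Tau functions and main result}\label{sec:tau}

Let $x_1,\dots,x_n\in\C$ be distinct and $\alpha_1,\dots,\alpha_n\in(-\frac12,\frac12)$. As in
\cite{BMW}, we record these data in the multivalued function
\[
  \rho(y)=\prod_{j=1}^n(y-x_j)^{\alpha_j}.
\]
We recall the tau function $\tau_\rho(\mu)$ with mass $\mu\ne0$. Points with $\alpha_j=0$ do not
enter $\rho$ and are omitted. Let $m=|\mu|$, let $I_\nu$ be the modified Bessel function, and for
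$y=re^{i\vartheta}$ set
\[
  v_\nu(y)=\begin{pmatrix}e^{i\nu\vartheta}I_\nu(mr)\\ e^{i(\nu+1)\vartheta}I_{\nu+1}(mr)\end{pmatrix},
  \qquad
  v^*_\nu(y)=\begin{pmatrix}e^{-i(\nu+1)\vartheta}I_{\nu+1}(mr)\\ e^{-i\nu\vartheta}I_\nu(mr)\end{pmatrix}.
\]
For $\lambda=\pm\alpha$ and each $j$, there is a multivalued solution $W=(W_1,W_2)$ of
\begin{equation}\label{e:W-eq}
  2\bar\partial W_1=mW_2,\qquad 2\partial W_2=mW_1\qquad\text{on }\C\setminus\{x_1,\dots,x_n\},
\end{equation}
called the $j$-th \emph{wave function}, with the following properties. It has monodromy
$e^{2\pi i\lambda_l}$ around $x_l$, it is square integrable near infinity, and near each $x_l$ it
has an absolutely convergent expansion
\begin{equation}\label{e:W-exp}
  W(y)=\delta_{jl}\,v_{\lambda_l-1}(y-x_l)
  +\sum_{k\ge0}\Big(a^{jl}_k\,v_{k+\lambda_l}(y-x_l)+b^{jl}_k\,v^*_{k-\lambda_l}(y-x_l)\Big).
\end{equation}
Write $\mathsf a_j(x,\lambda)=a^{jj}_0$. The tau function is the function of the distinct points
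$x_1,\dots,x_n$ determined, up to a nonzero constant factor, by
\begin{equation}\label{e:tau}
  d\log\tau_\rho(\mu)=\frac m2\sum_j\Big(\mathsf a_j(x,-\alpha)\,dx_j
  +\overline{\mathsf a_j(x,\alpha)}\,d\bar x_j\Big).
\end{equation}
See \cite[end of Section~3 and Theorem~4.3]{Palmer}, where $v_\nu$ is denoted $w_{\nu+1/2}$. We
quote these facts in the normalization recalled in \cite[Section~10.3]{BMW}, where they also serve
to identify $\tau_\rho(\mu)$. Conventions in the literature differ by $\alpha\mapsto-\alpha$ and by
complex conjugation. For $\sum_j\alpha_j=0$, our proof shows that neither operation changes the
right-hand side of \eqref{e:tau}.

Let $\avg{\cdot}$ be the expectation of the sine-Gordon measure of Section~\ref{sec:SG}. A
\emph{mollifier} is a real function $\eta\in C_c^\infty(\C)$ with integral $1$. We write
\[
  \eta_{\epsilon,x}(y)=\epsilon^{-2}\eta\Big(\frac{x-y}{\epsilon}\Big),\qquad
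  \eta_{0,x}=\delta_x,\qquad
  c_\eta=\iint\eta(y)\eta(y')\log|y-y'|\,dy\,dy',
\]
and define the mollified vertex operators by
\[
  M^\epsilon_\alpha(f)=\epsilon^{-\alpha^2}\int e^{i\sqrt{4\pi}\alpha\varphi(\eta_{\epsilon,x})}f(x)\,dx,
  \qquad f\in C_c^\infty(\C).
\]

\begin{theorem}[Bauerschmidt--Mason--Webb]\label{thm:main}
Let $z\in\R\setminus\{0\}$ and $\mu=4\pi e^{-\gamma/2}z$, where $\gamma$ is Euler's constant.

\smallskip\noindent (i)
For $|\alpha|<\frac12$ and $f\in C_c^\infty(\C)$, the limit
$M_\alpha(f)=\lim_{\epsilon\to0}M^\epsilon_\alpha(f)$ exists in $L^2$, and
$e^{-c_\eta\alpha^2}M_\alpha(f)$ does not depend on $\eta$.

\smallskip\noindent (ii)
Let $\alpha_1,\dots,\alpha_n\in(-\frac12,\frac12)$ have sum zero. There is a constant $c\neq0$,
depending only on the $\alpha_j$, $z$, $\eta$, and the normalization of $\tau_\rho(\mu)$, with the
following property. For all $f_1,\dots,f_n\in C_c^\infty(\C)$ with disjoint supports,
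$\prod_jM_{\alpha_j}(f_j)$ is in $L^2$ and
\begin{equation}\label{e:main}
  \Big\langle\prod_{j=1}^nM_{\alpha_j}(f_j)\Big\rangle
  =c\int f_1(x_1)\cdots f_n(x_n)\,\tau_\rho(\mu)\,dx_1\cdots dx_n.
\end{equation}
\end{theorem}

\begin{remark}\label{rk:z0}
For $z=0$ the field is the Gaussian free field modulo constants. Only neutral products of vertex
operators are then defined, and $\tau_\rho(0)=\prod_{j<l}|x_j-x_l|^{2\alpha_j\alpha_l}$. Formula
\eqref{e:main} holds in this case too; see the end of Section~\ref{sec:proof}.
\end{remark}

\begin{remark}
In \cite{BMW}, $M_\alpha(f)$ is the limit in probability of the same random variables, so the two
definitions agree. That paper has separate theorems on mixing, and on the existence, moments, and
Besov regularity of $M_\alpha$ for $|\alpha|<1$. We neither use nor reprove them.
\end{remark}

\subsection{The sine-Gordon measure and its gradient cumulants}\label{sec:SG}

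Take the centred Gaussian field with covariance $\int_{\delta^2}^\infty e^{-s(-\Delta+m_0^2)}ds$,
and weight its law by $\exp[2z\delta^{-1}\int_{|x|\le L}\cos(\sqrt{4\pi}\varphi)\,dx]$, normalized
to a probability measure. For $z\ne0$, the sine-Gordon measure is the probability measure on
$\mathcal S'(\R^2)$ of \cite[Theorem~1.3]{BW}. On
\[
  \cD_0=\Big\{g\in C_c^\infty(\C;\R):\ \int g=0\Big\}
\]
its characteristic functional is the limit of the regularized ones as $\delta\to0$, then
$m_0\to0$, then $L\to\infty$. In particular, the law of $\varphi$ on $\cD_0$ is invariant under
$\varphi\mapsto-\varphi$.

The free Dirac operator, and the kernel of $S=(\Dirac+\mu)^{-1}$, are
\[
  \Dirac=\begin{pmatrix}0&2\bar\partial\\2\partial&0\end{pmatrix},\qquad
  S=\begin{pmatrix}\mu G&-2\bar\partial G\\-2\partial G&\mu G\end{pmatrix},\qquad
  G(y)=\frac1{2\pi}K_0(|\mu||y|).
\]
For an off-diagonal $2\times2$ matrix $F$ with entries in $C_c^\infty(\C)$, set
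\[
  J(F)=\frac i{\sqrt\pi}\,\varphi(\partial F_{12}-\bar\partial F_{21}).
\]
The following theorem contains everything else that we use about the measure.

\begin{theorem}[{\cite[Theorems~1.1--1.3]{BW}}]\label{thm:BW}
Let $z\ne0$ and $\mu=4\pi e^{-\gamma/2}z$. For $f,h\in C_c^\infty(\C)$,
\begin{gather}
  \avg{\varphi(f)}=0,\qquad \avg{|\varphi(f)|^2}\le C\|f\|_2^2,\label{e:BW1}\\
  \avg{\varphi(\partial h)\,\varphi(\bar\partial f)}=\frac14\int hf-\pi\mu^2\int h\,(G^2*f).\label{e:BW2}
\end{gather}
For off-diagonal $H,F$ as above and $k\ge2$, the joint cumulant of $J(H)$ and $k$ copies of $J(F)$
is given by the absolutely convergent integral
\begin{equation}\label{e:BW3}
  (-1)^kk!\int\tr\big[H(a)S(a-y_1)F(y_1)S(y_1-y_2)\cdots F(y_k)S(y_k-a)\big]\,da\,dy_1\cdots dy_k.
\end{equation}
\end{theorem}

We use the signs of the arXiv version of \cite{BW}. There $J(F)$ corresponds to
$\bar\psi_2\psi_1(F_{12})+\bar\psi_1\psi_2(F_{21})$, and the factor $k!$ counts cyclic
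permutations. Formulas \eqref{e:BW2} and \eqref{e:BW3} are stated in \cite{BW} for the limits of the
regularized cumulants. These limits exist at every order. Hence, along a diagonal sequence of
regularizations, all polynomials in finitely many given gradient variables are uniformly
integrable, and the limits are the cumulants of the limiting measure.

\subsection{Further references}

\paragraph{The original proof.}
To our knowledge, \cite{BMW} contains the only previous proof of Theorem~\ref{thm:main}. It also
relies on Theorem~\ref{thm:BW}, which it uses to bound moments. The vertex operators are
constructed there by coupling $\varphi$ to the free field along the Polchinski flow. Both sides of
\eqref{e:main} are then approximated in finite volume, shown to be analytic in $z$, matched order by
order at $z=0$, and followed to infinite volume. None of these steps is needed here.

We use no result proved in \cite{BMW}, but we take three ideas from its Sections~8 and~10. The first
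is to remove the branching, so that only $|\rho|^{\pm2}$ appears in the Dirac equation. The second
is to solve this equation by the Fredholm alternative and an energy identity. The third is to
express $\mathsf a_j$ through the regular part of one entry of the Green's function.

\paragraph{Variation of determinants.}
The variation of the determinant of a Cauchy--Riemann operator is given by the regular part of its
inverse on the diagonal \cite{Quillen}. Dub\'edat \cite{Dubedat} used this principle to compute the
characteristic functional and the electric correlators of the critical dimer height function.
Proposition~\ref{prop:current} is a massive continuum analogue, although we never need to define a
determinant. The chiral rotation \eqref{e:chiral} is a standard device in two-dimensional
electrodynamics and in path integral bosonization \cite{Schwinger,Naon}. Treating Cauchy--Riemann
systems with coefficients in $L^p$, $p>2$, by integral equations goes back to Vekua \cite{Vekua}.

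\paragraph{Vertex operators.}
The second moment argument in Section~\ref{sec:proof} is the usual one for imaginary Gaussian
multiplicative chaos; see \cite{JSW}. Park, Virtanen, and Webb \cite{PVW} use finite-volume
analyticity to relate sine-Gordon and near-critical Ising correlations. Gubinelli and Paulovics
\cite{GP} construct vertex fields for the model with a bare mass by stochastic analysis.

\subsection{Outline}

For $g\in\cD_0$ with logarithmic potential $u=\log|\cdot|*g$, we show that
\[
  \avg{e^{i\sqrt{4\pi}\varphi(g)}}=\exp\Big[\int gu+\Lambda(g)\Big].
\]
The first term is that of the free field. The correction $\Lambda$ is an integral of the regular
part $R_u$ of the Green's function of $\Dirac+\mu\diag(e^{2u},e^{-2u})$. For point charges,
$e^{u}=|\rho|$. The assumptions $|\alpha_j|<\frac12$ and $\sum_j\alpha_j=0$ say precisely that
$|\rho|^{\pm2}-1\in L^p$ for some $p>2$, and this is why $\Lambda$ has a limit when the mollifier is
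removed.

Section~\ref{sec:Green} constructs $R_u$ and proves its continuity in $u$. Section~\ref{sec:char}
proves the formula above. Section~\ref{sec:limit} passes to point charges and compares logarithmic
derivatives with \eqref{e:tau}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Notation}

We fix $\kappa\in[\frac12,1)$ such that all charges satisfy $|\alpha_j|\le\kappa/2$. We then fix
\[
  2<p<2/\kappa,\qquad \frac1p+\frac1q=1,
\]
so that $p<4$. We write $L^{r-}=\bigcap_{1\le s<r}L^s(\C)$, and call a family bounded in $L^{r-}$ if
it is bounded in each of these spaces. The symbol $S$ denotes both the kernel and the convolution
operator. From the asymptotics of $K_0$ and $K_1$,
\begin{equation}\label{e:kernels}
  S\in L^{2-},\qquad G\in L^{\infty-},\qquad |y|\,S_{12}(y)\in L^{\infty-},\qquad
  S_{21}(y)=\frac1{2\pi y}+o(1)\quad(y\to0).
\end{equation}
We often use that the convolution of functions in $L^s$ and $L^{s/(s-1)}$, $1<s<\infty$, is
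continuous and bounded by the product of their norms. Finally, $e_1=(1,0)^{\sf T}$ and
$\gamma^5=\diag(1,-1)$.

\section{Dirac operator with singular mass term}\label{sec:Green}

This section is deterministic. For a real measurable function $u$ on $\C$, let
\[
  V=V_u=\diag(V_1,V_2)=\mu\diag(e^{2u}-1,\,e^{-2u}-1).
\]

\begin{definition}\label{def:U}
For $K<\infty$, let $\cU_K$ be the set of $u$ for which there is $w\ge0$ with $\|w\|_p\le K$ such
that, almost everywhere,
\begin{equation}\label{e:U}
  |V_1|+|V_2|\le w,\qquad |V_1(y)V_2(y')|\le w(y)+w(y')+|y-y'|\,w(y)w(y').
\end{equation}
We give $\cU_K$ the metric $\|V_u-V_{u'}\|_p$.
\end{definition}

The second inequality expresses that $V_1$ and $V_2$ are not large at the same place. Every
$u\in L^p\cap L^\infty$ lies in a class $\cU_K$ with $K$ depending only on a bound for
$\|u\|_p+\|u\|_\infty$: take $w=(1+\|V_1\|_\infty)(|V_1|+|V_2|)$.

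\begin{proposition}\label{prop:Green}
Let $u\in\cU_K$ and $a\in\C$.

\smallskip\noindent (i)
The equation
\begin{equation}\label{e:Green}
  (\Dirac+\mu+V_u)\psi=\delta_ae_1
\end{equation}
has exactly one distributional solution $\psi=\psi^a_u$ in $L^q+L^2$, and this solution lies in $L^q$.

\smallskip\noindent (ii)
The function $R_u(y,a)=\psi_2(y)-S_{21}(y-a)$ is continuous in $y\in\C$. Its diagonal value
\[
  R_u(a)=R_u(a,a)
\]
is a continuous function of $(u,a)\in\cU_K\times\C$.
\end{proposition}

We will apply this to potentials of mollified point charges. Fix charges $\alpha_1,\dots,\alpha_n$
with sum zero and mollifiers $\eta^1,\dots,\eta^n$. Let
\[
  \Omega=\big\{(x,\epsilon)\in\C^n\times[0,1]^n:\ x_j\ne x_l
  \text{ whenever } j\ne l \text{ and } \alpha_j\alpha_l>0\big\}.
\]
Thus the mollification scales may vanish, and charges of opposite sign may collide. For
$\omega=(x,\epsilon)\in\Omega$, set
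\begin{equation}\label{e:gu}
  g_\omega=\sum_j\alpha_j\,\eta^j_{\epsilon_j,x_j},\qquad u_\omega=\log|\cdot|*g_\omega.
\end{equation}
In particular, $u_{(x,0)}=\log|\rho|$.

\begin{proposition}\label{prop:charges}
For every compact $\Omega'\subset\Omega$ there is $K$ such that $(t,\omega)\mapsto tu_\omega$ is a
continuous map from $[0,1]\times\Omega'$ to $\cU_K$.
\end{proposition}

\subsection{Existence and uniqueness -- proof of Proposition~\ref{prop:Green} (i)}

The operator $\Dirac+\mu$ is invertible on tempered distributions, so \eqref{e:Green} is
equivalent to
\begin{equation}\label{e:integral}
  \psi+SV\psi=\psi^a_0,\qquad \psi^a_0=S(\cdot-a)e_1\in L^{2-}.
\end{equation}
Since $S\in L^{2-}$, the inequalities of H\"older and Young give
\begin{equation}\label{e:Young}
  \|SV\psi\|_s\le C\|V\|_p\|\psi\|_r
  \qquad\text{if } r\ge q\text{ and } 0\le\frac1p+\frac1r-\frac1s<\frac12.
\end{equation}
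As $2<p<4$, this applies with $(r,s)=(q,q)$ and $(r,s)=(2,q)$. Hence every solution in $L^q+L^2$
lies in $L^q$, and it remains to show that $1+SV$ is invertible on $L^q$.

On $L^q$, the operator $SV$ has norm at most $\|S\|_q\|V\|_p$. Approximating $S$ in $L^q$ and $V$ in
$L^p$ by continuous functions of compact support shows that $SV$ is compact. This holds for any
matrix-valued $V\in L^p$.

Suppose that $\psi\in L^q$ and $\psi=-SV\psi$. Each use of \eqref{e:Young} lowers $1/r$ by any amount
less than $\frac12-\frac1p$, so after finitely many steps we obtain $\psi\in L^q\cap L^\infty$. Then
$\psi\in L^2$ and $V\psi\in L^1\cap L^p\subset L^2$. Therefore $\Dirac\psi\in L^2$, that is,
$\psi\in H^1$. Since $\Dirac$ is skew-adjoint,
\[
  0=\re\big(\psi,(\Dirac+\mu+V)\psi\big)_{L^2}=\mu\int\big(e^{2u}|\psi_1|^2+e^{-2u}|\psi_2|^2\big).
\]
So $\psi=0$, and $1+SV$ is invertible by the Fredholm alternative.\qed

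\subsection{The regular part -- proof of Proposition~\ref{prop:Green} (ii)}

Let $(u,a)$ run through a convergent sequence in $\cU_K\times\C$, together with its limit. Along the
sequence, $SV$ converges in operator norm on $L^q$, and hence so does $(1+SV)^{-1}$. Also
$\psi^a_0$ converges in $L^q$. Thus $\psi$ converges in $L^q$ and $V\psi$ converges in $L^1$, in each
case to the value at the limit. We claim that
\begin{equation}\label{e:claim}
  V_1\psi_1\text{ is bounded in }L^{p-},\qquad V_2\psi_2\text{ is bounded in }L^{p_*-},
  \qquad\text{where }\frac1{p_*}=\frac1p+\frac12<1.
\end{equation}

By \eqref{e:integral} and the $L^1$ bound on $V\psi$, the function $f=|\psi_2|$ is bounded in
$L^{2-}$. By H\"older's inequality, $wf$ is bounded in $L^{p_*-}$, which gives the second claim. For
the first claim, multiply the first component of \eqref{e:integral} by $V_1$:
\[
  V_1\psi_1=\mu V_1\cdot\big(G*(\delta_a-V_1\psi_1)\big)-V_1\cdot\big(S_{12}*(V_2\psi_2)\big).
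\]
Write $\sigma=|S_{12}|$ and $\tilde\sigma(y)=|y|\sigma(y)$. Then \eqref{e:U} gives
\[
  |V_1\psi_1|\le w\cdot\Big[|\mu|\,G*(\delta_a+|V_1\psi_1|)+\sigma*f+\tilde\sigma*(wf)\Big]
  +\sigma*(wf).
\]
Young's inequality gives the inclusions
\[
  L^{\infty-}*L^1\subset L^{\infty-},\qquad L^{2-}*L^{2-}\subset L^{\infty-},\qquad
  L^{2-}*L^{p_*-}\subset L^{p-},
\]
with the corresponding bounds. By \eqref{e:kernels} and the first two inclusions, the square bracket
is bounded in $L^{\infty-}$, so its product with $w$ is bounded in $L^{p-}$. The third inclusion
bounds the last term. This proves \eqref{e:claim}.

Interpolating between convergence in $L^1$ and \eqref{e:claim}, we find that $V_1\psi_1$ converges in
$L^s$ for some $s>2$, and that $V_2\psi_2$ converges in $L^r$ for some $r>1$. The second component of
\eqref{e:integral} reads
\[
  R_u(\cdot,a)=-S_{21}*(V_1\psi_1)-\mu\,G*(V_2\psi_2).
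\]
Since $S_{21}\in L^{s/(s-1)}$ and $G\in L^{r/(r-1)}$, the right-hand side is continuous and converges
uniformly along the sequence. Both assertions follow.\qed

\subsection{Mollified point charges -- proof of Proposition~\ref{prop:charges}}

If $\theta$ is real, bounded, and compactly supported with integral $1$, then
\begin{equation}\label{e:log}
  \int\theta(\xi)\log|y+\epsilon\xi|\,d\xi=\log(|y|+\epsilon)+O\Big(\frac{\epsilon}{|y|+\epsilon}\Big).
\end{equation}
The constant depends only on bounds for $\theta$ and its support. Indeed, by scaling we may take
$\epsilon=1$. For bounded $y$ the claim follows from local integrability of the logarithm, and for
large $y$ from $\log|y+\xi|=\log(|y|+1)+O(1/|y|)$.

All constants below are uniform on $[0,1]\times\Omega'$. By \eqref{e:log} and $\sum_j\alpha_j=0$, the
function $u=tu_\omega$ satisfies
\begin{equation}\label{e:u-bound}
  u(y)=t\sum_j\alpha_j\log(|y-x_j|+\epsilon_j)+O(1),\qquad u(y)=O(1/|y|)\quad(y\to\infty).
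\end{equation}
Charges of equal sign are uniformly separated on $\Omega'$. So any given point is close to at most
one positive charge and at most one negative charge. With $d(y)=\min_j|y-x_j|$, the first
inequality of \eqref{e:U} therefore holds for
\[
  w=C_0\min\{d^{-\kappa},d^{-1}\}
\]
if $C_0$ is large. Since $\kappa p<2<p$, the function $w^p$ is bounded by a sum of $n$ translates, by
bounded vectors, of one integrable function. In particular, $\|w\|_p$ is bounded. Along a convergent
sequence of parameters, $V_u$ converges almost everywhere (use \eqref{e:log} when $\epsilon_j\to0$).
By Vitali's theorem it then converges in $L^p$.

It remains to check the second inequality of \eqref{e:U}, after increasing $C_0$. Let $r=|y-y'|$. If
$r\ge1$, it follows from the first inequality. If $d(y)\ge1$, then $V_1(y)$ is bounded, and the
left-hand side is at most $w(y')$. So assume $r\le1$ and $d(y)\le1$, which implies $d(y')\le2$. We have
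\[
  \frac{|y-x_j|+\epsilon_j}{|y'-x_j|+\epsilon_j}\le1+\frac r{|y'-x_j|},\qquad
  \frac{|y'-x_j|+\epsilon_j}{|y-x_j|+\epsilon_j}\le1+\frac r{|y-x_j|}.
\]
In \eqref{e:u-bound}, use the first bound for the positive charges and the second for the negative
ones. By the separation, all factors but at most one of each kind are bounded. Since $r\le1$ and
$\kappa\ge\frac12$, we obtain
\begin{align*}
  e^{2u(y)-2u(y')}&\le C\Big(1+\frac r{d(y)}\Big)^\kappa\Big(1+\frac r{d(y')}\Big)^\kappa\\
  &\le C\big(1+d(y)^{-\kappa}+d(y')^{-\kappa}+r\,d(y)^{-\kappa}d(y')^{-\kappa}\big).
\end{align*}
The required inequality now follows from the identity
\[
  V_1(y)V_2(y')=\mu^2\big(e^{2u(y)-2u(y')}-1\big)-\mu V_1(y)-\mu V_2(y').
\]
This proves the proposition.\qed

\section{Characteristic functional of the sine-Gordon field}\label{sec:char}

For $g\in\cD_0$, let
\[
  Z(g)=\avg{e^{i\sqrt{4\pi}\varphi(g)}},\qquad u=\log|\cdot|*g.
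\]
By symmetry, $Z(g)=Z(-g)$ is real. The potential $u$ is smooth, $\Delta u=2\pi g$, and
$\nabla^ku=O(|y|^{-1-k})$ at infinity. In particular $u\in L^p\cap L^\infty$, so $R_u$ is defined.
The next proposition computes the mean gradient of the field in the presence of the charge
density $g$.

\begin{proposition}\label{prop:current}
For $g\in\cD_0$ and complex-valued $h\in C_c^\infty(\C)$,
\begin{equation}\label{e:current}
  i\sqrt{4\pi}\,\big\langle\varphi(\partial h)\,e^{i\sqrt{4\pi}\varphi(g)}\big\rangle
  =Z(g)\int h\,(2\pi R_u-2\partial u).
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:Z}
For $g\in\cD_0$,
\begin{equation}\label{e:Z}
  Z(g)=\exp\Big[\int gu+\Lambda(g)\Big],
\end{equation}
where
\begin{equation}\label{e:Lambda}
  \Lambda(g)=\int_0^1dt\int g\,\Psi_{tu},\qquad
  \Psi_u(a)=-4\pi\int_0^1\re\big(aR_u(sa)\big)\,ds.
\end{equation}
\end{corollary}

\subsection{Chiral rotation}

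We first relate the mass term $V_u$ to an off-diagonal potential, as it appears in \eqref{e:BW3}.

\begin{lemma}\label{lem:chiral}
Let $u\in C_c^\infty(\C;\R)$ and
\[
  F=\begin{pmatrix}0&2\bar\partial u\\-2\partial u&0\end{pmatrix}.
\]
Then $(SF)^2$ is bounded from $L^q$ to the bounded continuous functions. For every $t\in\R$, the
operator $1+tSF$ is invertible on $L^q$, and
\begin{equation}\label{e:R-series}
  R_{tu}(a)=4\mu^2t\,(G^2*\partial u)(a)+t^2\big[(SF)^2(1+tSF)^{-1}\psi^a_0\big]_2(a).
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ is bounded, $S\in L^{2-}$, and $q>1$, the operator $SF$ maps $L^q$ to $L^s$ for some $s>2$.
It maps $L^s$ to the bounded continuous functions. This is the first assertion.

The product rule gives
\begin{equation}\label{e:chiral}
  \Dirac+\mu+tF=e^{-t\gamma^5u}\,(\Dirac+\mu+V_{tu})\,e^{-t\gamma^5u}.
\end{equation}
Multiplication by $e^{\pm t\gamma^5u}$ preserves $L^q$. By the uniqueness in
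Proposition~\ref{prop:Green}, $1+tSF$ is therefore injective on $L^q$. It is invertible because $SF$
is compact. Moreover, $\chi=e^{tu(a)}e^{t\gamma^5u}\psi^a_{tu}$ solves
$(\Dirac+\mu+tF)\chi=\delta_ae_1$. Hence
\begin{equation}\label{e:chi}
  \chi=(1+tSF)^{-1}\psi^a_0=\psi^a_0-tSF\psi^a_0+t^2(SF)^2\chi.
\end{equation}

To compute the linear term, use the product rule again:
\[
  (\Dirac+\mu)(\gamma^5u\psi^a_0)=-F\psi^a_0-u(a)\delta_ae_1+2\mu\gamma^5u\psi^a_0.
\]
Apply $S$ and take the second component. With $D(y)=u(a)-u(y)$, the result is
\[
  -[SF\psi^a_0]_2=D\,S_{21}(\cdot-a)+Q,\qquad
  Q=2\mu^2\Big[G*\big(uS_{21}(\cdot-a)\big)-S_{21}*\big(uG(\cdot-a)\big)\Big].
\]
The function $Q$ is continuous by \eqref{e:kernels}. Since $G$ is even, $S_{21}$ is odd, and
$GS_{21}=-\partial(G^2)$,
\[
  Q(a)=-4\mu^2\big((GS_{21})*u\big)(a)=4\mu^2(G^2*\partial u)(a).
\]
On the other hand, $\chi_2=e^{tD}\big(S_{21}(\cdot-a)+R_{tu}(\cdot,a)\big)$ by definition. The second
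component of \eqref{e:chi} thus becomes
\[
  (e^{tD}-1-tD)\,S_{21}(\cdot-a)+e^{tD}R_{tu}(\cdot,a)=tQ+t^2[(SF)^2\chi]_2.
\]
The first term is $O(|y-a|)$ as $y\to a$, and the other terms are continuous. Letting $y\to a$ gives
\eqref{e:R-series}.
\end{proof}

\subsection{Summing the cumulants -- proof of Proposition~\ref{prop:current}}

Assume first that $u$ has compact support. Let $F$ be as in Lemma~\ref{lem:chiral}, and let $H$ be
the matrix whose only nonzero entry is $H_{12}=h$. Then
\[
  J(F)=\frac i{\sqrt\pi}\varphi(\Delta u)=i\sqrt{4\pi}\,\varphi(g),\qquad
  J(H)=\frac i{\sqrt\pi}\varphi(\partial h).
\]
Let $c_k$ be the joint cumulant of $J(H)$ and $k$ copies of $J(F)$. Theorem~\ref{thm:BW} gives
$c_0=0$ and
\begin{align*}
  c_1&=-\frac4\pi\avg{\varphi(\partial h)\,\varphi(\bar\partial\partial u)}
      =\int h\,\Big(4\mu^2\,G^2*\partial u-\frac1\pi\partial u\Big),\\
  c_k&=(-1)^kk!\int h(a)\,\big[(SF)^k\psi^a_0\big]_2(a)\,da\qquad(k\ge2).
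\end{align*}
Consider
\[
  \Theta(t)=\int h\,\Big(R_{tu}-\frac t\pi\partial u\Big).
\]
The inverse $(1+tSF)^{-1}$ is analytic in operator norm near every real $t$, and $\|\psi_0^a\|_q$ does
not depend on $a$. So $\Theta$ is real analytic on $\R$ by Lemma~\ref{lem:chiral}. Inserting the
Neumann series in \eqref{e:R-series} shows that, for small $t$,
\begin{equation}\label{e:Theta}
  \Theta(t)=\sum_{k\ge0}\frac{c_k}{k!}\,t^k.
\end{equation}

For the particular choice $h=4\bar\partial u$ we have $J(H)=J(F)$. Then \eqref{e:Theta} shows that the
cumulant generating series of $J(F)$ has a positive radius of convergence. So does its exponential,
the moment generating series. As $J(F)$ is purely imaginary, $|J(F)|$ has a finite exponential
moment.

We return to general $h$. By this exponential moment and the Cauchy--Schwarz inequality,
$\avg{e^{tJ(F)}}$ and $\avg{J(H)e^{tJ(F)}}$ are analytic in a strip around the real $t$-axis. By the
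definition of cumulants, their ratio has Taylor series \eqref{e:Theta} at $0$. Hence
\[
  \avg{J(H)e^{tJ(F)}}=\avg{e^{tJ(F)}}\,\Theta(t)
\]
for small $t$, and by analyticity for all real $t$. Taking $t=1$ and multiplying by $2\pi$ gives
\eqref{e:current}.

For general $g\in\cD_0$, apply this to $u_L=\theta(\cdot/L)u$ and $g_L=\Delta u_L/2\pi$, where
$\theta\in C_c^\infty(\C;\R)$ equals $1$ near $0$. By the decay of $u$ and its derivatives,
$\|g_L-g\|_2=O(L^{-2})$. So $\varphi(g_L)\to\varphi(g)$ in mean square by \eqref{e:BW1}. Also, the
$u_L$ are uniformly bounded and converge to $u$ in $L^p$, so they converge in some $\cU_K$. By
Proposition~\ref{prop:Green}, $R_{u_L}\to R_u$ locally uniformly. We can therefore let
$L\to\infty$ on both sides of \eqref{e:current}.\qed

\subsection{Proof of Corollary~\ref{cor:Z}}

For $f\in\cD_0$, let $T_g(f)=i\sqrt{4\pi}\avg{\varphi(f)e^{i\sqrt{4\pi}\varphi(g)}}$. This is real by
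symmetry and continuous in $f$ by \eqref{e:BW1}. Extend $T_g$ to a real distribution by composing it
with the projection $f\mapsto f-\eta\int f$. Then \eqref{e:current} says that
\[
  \partial\big(T_g-2Z(g)u\big)=-2\pi Z(g)R_u.
\]
A real distribution $\Phi$ for which $\partial\Phi$ is continuous is a $C^1$ function, and
$\Phi(a)-\Phi(0)=2\int_0^1\re(a\,\partial\Phi(sa))\,ds$. Therefore
$T_g(f)=Z(g)\int f(2u+\Psi_u)$ for $f\in\cD_0$. In particular,
\[
  \frac d{dt}Z(tg)=T_{tg}(g)=Z(tg)\int g\,(2tu+\Psi_{tu}).
\]
The last integral is continuous in $t$ by Proposition~\ref{prop:Green}. Solving this linear
differential equation with $Z(0)=1$ gives \eqref{e:Z}.\qed

\section{Convergence to the tau function}\label{sec:limit}

We return to the neutral charge configurations \eqref{e:gu}. For them, \eqref{e:Lambda} reads
\[
  \Lambda(x,\epsilon)=\int_0^1dt\,\sum_j\alpha_j\int\eta^j(\xi)\,
  \Psi_{tu_\omega}(x_j-\epsilon_j\xi)\,d\xi,\qquad \omega=(x,\epsilon).
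\]
By Propositions~\ref{prop:Green} and~\ref{prop:charges}, this formula defines a continuous real
function on all of $\Omega$. Its value at $\epsilon=0$ does not depend on the mollifiers. For distinct
points and $\epsilon\in(0,1]^n$, define
\[
  \cC_\alpha(x,\epsilon)=Z(g_\omega)\prod_j\big(e^{c_{\eta^j}}\epsilon_j\big)^{-\alpha_j^2},\qquad
  \cC_\alpha(x)=e^{\Lambda(x,0)}\prod_{j<l}|x_j-x_l|^{2\alpha_j\alpha_l}.
\]

\begin{proposition}\label{prop:limit}
For distinct points, $\cC_\alpha(x,\epsilon)\to\cC_\alpha(x)$ as $\epsilon\to0$ in $(0,1]^n$. On every
compact subset of $\Omega$,
\begin{equation}\label{e:dominate}
  0<\cC_\alpha(x,\epsilon)\le C\prod_{j<l:\ \alpha_j\alpha_l<0}|x_j-x_l|^{2\alpha_j\alpha_l}.
\end{equation}
\end{proposition}

The next two propositions give the same expression for the logarithmic derivatives of $\cC_\alpha$
and of the tau function. In both, the points are distinct and
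\[
  s_j=\sum_{l\ne j}\frac{\alpha_l}{x_j-x_l}.
\]

\begin{proposition}\label{prop:dC}
The function $\cC_\alpha$ is $C^1$, and
$\partial_{x_j}\log\cC_\alpha(x)=\alpha_j\big(s_j-2\pi R_{\log|\rho|}(x_j)\big)$.
\end{proposition}

\begin{proposition}\label{prop:dtau}
If all charges are nonzero, then
$\frac m2\,\mathsf a_j(x,-\alpha)=\alpha_j\big(s_j-2\pi R_{\log|\rho|}(x_j)\big)$.
\end{proposition}

\subsection{Removing the mollifier -- proof of Proposition~\ref{prop:limit}}

The first term in \eqref{e:Z} is
\[
  \int g_\omega u_\omega=\sum_j\alpha_j^2(\log\epsilon_j+c_{\eta^j})+2\sum_{j<l}\alpha_j\alpha_lE_{jl},
\]
where
\[
  E_{jl}=\iint\eta^j(\xi)\eta^l(\xi')\log|x_j-x_l-\epsilon_j\xi+\epsilon_l\xi'|\,d\xi\,d\xi'.
\]
Hence $\cC_\alpha(x,\epsilon)=\exp[\Lambda(x,\epsilon)+2\sum_{j<l}\alpha_j\alpha_lE_{jl}]$. Suppose, by
symmetry, that $\epsilon_j\ge\epsilon_l$. The image of $\eta^j(\xi)\eta^l(\xi')\,d\xi\,d\xi'$ under
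$(\xi,\xi')\mapsto-\xi+(\epsilon_l/\epsilon_j)\xi'$ has a density of integral $1$. This density is
bounded by $\|\eta^j\|_\infty\|\eta^l\|_1$ and has uniformly bounded support. So \eqref{e:log} gives
\[
  E_{jl}=\log(|x_j-x_l|+\epsilon_j)+O\Big(\frac{\epsilon_j}{|x_j-x_l|+\epsilon_j}\Big).
\]
Both assertions now follow from the continuity of $\Lambda$ on $\Omega$.\qed

\subsection{Moving a charge -- proof of Proposition~\ref{prop:dC}}

Take all mollifiers equal to $\eta$ and all scales equal to $\epsilon>0$. Then
$\partial_{x_j}g_\omega=\partial h$ with $h=-\alpha_j\eta_{\epsilon,x_j}$. By \eqref{e:BW1} we may
differentiate under the expectation, and Proposition~\ref{prop:current} gives
\[
  \partial_{x_j}\log Z(g_\omega)=\int h\,(2\pi R_{u_\omega}-2\partial u_\omega).
\]
On the other hand,
$\partial_{x_j}\int g_\omega u_\omega=2\int u_\omega\,\partial h=-2\int h\,\partial u_\omega$.
Subtracting and using \eqref{e:Z}, we get
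\[
  \partial_{x_j}\Lambda(x,\epsilon)=-2\pi\alpha_j\int\eta(\xi)\,R_{u_\omega}(x_j-\epsilon\xi)\,d\xi.
\]
Since $\Lambda$ is real, $\bar\partial_{x_j}\Lambda$ is the complex conjugate. By
Propositions~\ref{prop:Green} and~\ref{prop:charges}, $\Lambda(x,\epsilon)$ and these derivatives
converge locally uniformly in $x$ as $\epsilon\to0$. So $\Lambda(\cdot,0)$ is $C^1$ with
$\partial_{x_j}\Lambda(x,0)=-2\pi\alpha_jR_{\log|\rho|}(x_j)$. The product in the definition of
$\cC_\alpha(x)$ contributes $\alpha_js_j$.\qed

\subsection{Wave functions -- proof of Proposition~\ref{prop:dtau}}

Let $W$ be the $j$-th wave function for $\lambda=-\alpha$, and set
\[
  \psi_1=-\frac\mu m\,\frac{W_2}{\bar\rho},\qquad \psi_2=\rho\,W_1.
\]
We show that $\psi$ is a multiple of $\psi^{x_j}_{\log|\rho|}$. The monodromies cancel, so $\psi$ is
single valued. It is square integrable near infinity, because $|\rho|\to1$ there. Away from the
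branch points, \eqref{e:W-eq} gives
\[
  2\bar\partial\psi_2+\mu|\rho|^2\psi_1=0,\qquad 2\partial\psi_1+\mu|\rho|^{-2}\psi_2=0,
\]
that is, $(\Dirac+\mu+V_{\log|\rho|})\psi=0$.

Now let $\zeta=y-x_l\to0$. We have $I_\nu(mr)=\Gamma(1+\nu)^{-1}(mr/2)^\nu(1+O(r^2))$ for noninteger
$\nu$. For $\nu>-1$, the function $r^{-\nu}I_\nu(mr)$ is positive and increasing, so the series in
\eqref{e:W-exp} can be estimated term by term. Since $|\alpha_l|<\frac12$, this gives
\begin{align*}
  \zeta^{\alpha_l}W_1&=\delta_{jl}\,\frac{(m/2)^{-1-\alpha_l}}{\Gamma(-\alpha_l)}\,\frac1\zeta
    +a^{jl}_0\,\frac{(m/2)^{-\alpha_l}}{\Gamma(1-\alpha_l)}+o(1),\\
  \bar\zeta^{-\alpha_l}W_2&=\delta_{jl}\,O(|\zeta|^{-2\alpha_l})+O(1).
\end{align*}
Thus $\psi$ is bounded near $x_l$ for $l\ne j$. Near $x_j$, the function $\rho$ is a nonzero constant
times $\zeta^{\alpha_j}(1+s_j\zeta+O(|\zeta|^2))$. Using $\Gamma(1-\alpha_j)=-\alpha_j\Gamma(-\alpha_j)$
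and multiplying $\psi$ by a nonzero constant, we obtain
\begin{equation}\label{e:psi-exp}
  \psi_1=o(1/|\zeta|),\qquad
  2\pi\psi_2=\frac1\zeta+s_j-\frac m{2\alpha_j}\,\mathsf a_j(x,-\alpha)+o(1).
\end{equation}

In particular, $\psi\in L^q+L^2$. Apply Green's formula outside small discs around the branch points
and let their radii tend to zero. The terms that are $o(1/|\zeta|)$ contribute nothing, while
$2\bar\partial(2\pi\zeta)^{-1}=\delta_0$. Hence $\psi$ solves \eqref{e:Green} with $a=x_j$ and
$u=\log|\rho|$. By the uniqueness in Proposition~\ref{prop:Green}, $\psi=\psi^{x_j}_{\log|\rho|}$.
Comparing \eqref{e:psi-exp} with the last formula in \eqref{e:kernels} gives
\[
  2\pi R_{\log|\rho|}(x_j)=s_j-\frac m{2\alpha_j}\,\mathsf a_j(x,-\alpha),
\]
which is the claim.\qed

\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.}
Let $\alpha_1,\dots,\alpha_n\in(-\frac12,\frac12)$, with arbitrary sum for the moment, and let
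$f_1,\dots,f_n$ have disjoint supports. For a mollifier $\eta$, set
\[
  \Pi^\eta_\epsilon=\prod_je^{-c_\eta\alpha_j^2}M^\epsilon_{\alpha_j}(f_j).
\]
For two mollifiers and two scales, Fubini's theorem gives
\begin{equation}\label{e:second}
  \big\langle\Pi^\eta_\epsilon\,\overline{\Pi^{\eta'}_{\epsilon'}}\big\rangle
  =\int\prod_jf_j(x_j)\overline{f_j(x'_j)}\;
  \cC_{(\alpha,-\alpha)}\big((x,x'),(\epsilon,\epsilon')\big)\,dx\,dx'.
\end{equation}
Here the charges $\alpha_j$ at $x_j$ are mollified by $\eta$ at scale $\epsilon$, and the charges
$-\alpha_j$ at $x'_j$ by $\eta'$ at scale $\epsilon'$. This configuration of $2n$ charges is neutral.
Because the supports are disjoint, the only points that can meet are $x_j$ and $x'_j$, and they carry
opposite charges. So $(\prod_j\supp f_j)^2\times[0,1]^{2n}$ is a compact subset of the corresponding
set $\Omega$.

By \eqref{e:dominate}, the integrand is at most $C\prod_j|x_j-x'_j|^{-2\alpha_j^2}$, which is locally
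integrable. By Proposition~\ref{prop:limit} and dominated convergence, \eqref{e:second} has a limit as
$\epsilon,\epsilon'\to0$, and this limit does not depend on $\eta$ and $\eta'$. Expanding the square, we
conclude that
\[
  \big\langle|\Pi^\eta_\epsilon-\Pi^{\eta'}_{\epsilon'}|^2\big\rangle\to0\qquad(\epsilon,\epsilon'\to0).
\]
Thus $\Pi^\eta_\epsilon$ converges in $L^2$ to a limit independent of $\eta$. The case $n=1$ is
item~(i). For general $n$, each factor converges in probability, so the limit is
$\prod_je^{-c_\eta\alpha_j^2}M_{\alpha_j}(f_j)$. In particular, this product is in $L^2$.

\smallskip
\emph{Identification.}
Now assume $\sum_j\alpha_j=0$. Then
$\avg{\Pi^\eta_\epsilon}=\int\prod_jf_j(x_j)\,\cC_\alpha(x,\epsilon)\,dx$. Letting $\epsilon\to0$ and
using Proposition~\ref{prop:limit} again, we get
\begin{equation}\label{e:final}
  \Big\langle\prod_jM_{\alpha_j}(f_j)\Big\rangle
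  =e^{c_\eta\sum_j\alpha_j^2}\int f_1(x_1)\cdots f_n(x_n)\,\cC_\alpha(x)\,dx.
\end{equation}
It remains to show that $\cC_\alpha$ is a nonzero multiple of $\tau_\rho(\mu)$. Neither function depends
on the points with $\alpha_j=0$, so we may assume that all charges are nonzero.
Propositions~\ref{prop:dC} and~\ref{prop:dtau} give
\[
  \partial_{x_j}\log\cC_\alpha=\frac m2\,\mathsf a_j(x,-\alpha).
\]
The function $\cC_\alpha$ is positive, and $\cC_\alpha=\cC_{-\alpha}$ because $Z(g)=Z(-g)$. Therefore
\[
  \bar\partial_{x_j}\log\cC_\alpha=\overline{\partial_{x_j}\log\cC_{-\alpha}}
  =\frac m2\,\overline{\mathsf a_j(x,\alpha)}.
\]
By \eqref{e:tau}, $d\log\cC_\alpha=d\log\tau_\rho(\mu)$. The space of $n$ distinct points in $\C$ is
connected, so the ratio of the two functions is a nonzero constant. Together with \eqref{e:final},
this proves item~(ii).
\end{proof}

For $z=0$, formula \eqref{e:Z} holds with $\Lambda=0$ by the definition of the free field. The proofs
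of Proposition~\ref{prop:limit} and of \eqref{e:final} then apply to neutral products without change.
This justifies Remark~\ref{rk:z0}.

\begin{remark}
For two charges $\pm\alpha$ at the same point, $g_{(x,0)}=0$ and so $\Lambda(x,0)=0$. By the continuity
of $\Lambda$, we have $\cC_{(\alpha,-\alpha)}(x_1,x_2)\sim|x_1-x_2|^{-2\alpha^2}$ as $x_1\to x_2$. Thus
$e^{-c_\eta\alpha^2}M_\alpha$ has the short-distance normalization used in \cite{LZ}.
\end{remark}

\end{document}
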